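# Weak barrelledness of arbitrary subspaces of free locally convex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriyelyan proved that four weak barrelledness conditions on the free locally convex space $L(X)$ are each equivalent to $X$ being a $P$-space. We extend this theorem to all linear subspaces of $L(X)$ and all infinite cardinals, replacing the $P$-space condition by its linear analogues. We determine exactly which of his equivalences survive for subspaces. We also prove that every quasibarrelled subspace of $L(X)$, or of its completion, carries the finest locally convex topology.

## 1. Introduction

Throughout, $X$ is a Tychonoff space, $\kappa$ is an infinite cardinal, and locally convex spaces are real and Hausdorff. A locally convex topology on $L(X)$ is *compatible* if its dual is $C(X)$. The weak, free and Mackey topologies are examples. Unless stated otherwise, $L(X)$ has the free topology.

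A locally convex space $E$ is

- *$\kappa$-barrelled* if every weak\* bounded union of at most $\kappa$ equicontinuous subsets of $E'$ is equicontinuous;
- *$\ell_\infty(\kappa)$-barrelled* if every weak\* bounded subset of $E'$ of size at most $\kappa$ is equicontinuous;
- *$c_0(\kappa)$-barrelled* if a family $(\psi_i)_{i<\kappa}$ in $E'$ is equicontinuous whenever $(\psi_i(\mu))_i\in c_0(\kappa)$ for all $\mu\in E$;
- *primitive* if the limit of every pointwise eventually constant sequence in $E'$ belongs to $E'$;
- a *$\varphi$-space* if it carries the finest locally convex topology, that is, every seminorm on it is continuous.

Replacing "weak\* bounded" by "strongly bounded" gives the *quasibarrelled* versions of the first two notions. For $\kappa=\aleph_0$ we write $\ell_\infty$ and $c_0$.

### Previous results

The main theorem of Gabriyelyan [6, Theorem 1.1] says that the following are equivalent:

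- (i) $L(X)$ is $\ell_\infty$-barrelled;
- (ii) $L(X)$ is $\ell_\infty$-quasibarrelled;
- (iii) $L(X)$ is $c_0$-barrelled;
- (iv) $L(X)$ is $\aleph_0$-quasibarrelled;
- (v) $X$ is a $P$-space.

Ferrando, Kąkol and Saxon [4] had shown that (i) and primitivity are each equivalent to (v), and that $L(X)$ is quasibarrelled only for discrete $X$. Discreteness also follows if the Mackey topology of $L(X)$ is $\aleph_0$-barrelled [5, 10], or if the free topology is the Mackey topology [7]. These results concern the whole space $L(X)$.

For subspaces, Leiderman, Reznichenko and Sipacheva [9] recently solved a problem of Kąkol and Leiderman [8]. They proved that every metrizable (even $\varkappa$-Fréchet–Urysohn) or Baire linear subspace of $L(X)$ is finite-dimensional.

### New results

Say that $E$ has property $(P_\kappa)$ if every seminorm on $E$ that vanishes on the common kernel of at most $\kappa$ continuous seminorms is continuous. Property $(wP_\kappa)$ is the same requirement for common kernels of at most $\kappa$ continuous linear functionals.

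**Theorem A.** *Let $\tau$ be any compatible topology and $E$ any linear subspace of $(L(X),\tau)$.*

1. *$E$ is $\ell_\infty(\kappa)$-quasibarrelled iff it is $\ell_\infty(\kappa)$-barrelled iff it has $(wP_\kappa)$.*
2. *$E$ is $\kappa$-quasibarrelled iff it is $\kappa$-barrelled. If $\tau$ is the free topology, this holds iff $E$ has $(P_\kappa)$.*
3. *$E$ is quasibarrelled iff it is an $\aleph_0$-quasibarrelled Mackey space iff it is a $\varphi$-space.*

*The properties in (1), and for the free topology those in (2), pass from $E$ to all its linear subspaces.*

The case $\kappa=\aleph_0$ of the following corollary contains Gabriyelyan's theorem.

**Corollary B.** *The following are equivalent.*

- *(a) $L(X)$ has any one of the five properties $\kappa$-(quasi)barrelled, $\ell_\infty(\kappa)$-(quasi)barrelled, $c_0(\kappa)$-barrelled.*
- *(b) Every linear subspace of $L(X)$ is $\kappa$-barrelled.*
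- *(c) Every intersection of at most $\kappa$ open subsets of $X$ is open.*

For many subspaces all the conditions coincide.

**Theorem C.** *Let $E$ be a linear subspace of $L(X)$.*

1. *If $E$ is primitive, each of its subspaces of countable dimension is a $\varphi$-space.*
2. *Suppose that $E$ is separable, or that $X$ is a Lindelöf $\Sigma$-space (for example, $\sigma$-compact or separable metrizable). Then each of the properties primitive, $c_0$-barrelled, $\ell_\infty$-(quasi)barrelled, $\aleph_0$-(quasi)barrelled and (quasi)barrelled holds iff $E$ is a $\varphi$-space of at most countable dimension.*

In general they do not.

**Theorem D.** *For every infinite cardinal $\lambda$ there is a closed subspace $V_\lambda$ of some $L(X)$ that is $c_0$-barrelled and not quasibarrelled. It is $\ell_\infty$-barrelled iff $\lambda\ge\mathfrak c$, and $\aleph_0$-barrelled iff $\lambda^{\aleph_0}=\lambda$.*

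Take $\lambda=\aleph_0$ and $\lambda=\beth_\omega$. Together with Theorem A, this shows in ZFC that the implications among (i)–(iv) valid for all subspaces are exactly
$$\text{(iv)}\Rightarrow\text{(ii)}\Leftrightarrow\text{(i)}\Rightarrow\text{(iii)}.$$

Let $M_c(X)$ be the space of compactly supported real Radon measures on $X$, with the seminorms
$$p_S(\mu)=\sup_{f\in S}|\langle\mu,f\rangle|,\qquad S\subseteq C(X)\text{ equicontinuous and pointwise bounded}.$$
By Uspenskiĭ's theorem (see [6, Theorem 2.4]), the completion of $L(X)$ is $M_c$ of the Dieudonné completion of $X$. The next theorem therefore applies to these completions.

**Theorem E.** *A linear subspace $E$ of $M_c(X)$ is quasibarrelled iff the variation norm is continuous on $E$ iff $E$ is a $\varphi$-space.*

A metrizable or Baire $\varphi$-space is finite-dimensional. Thus Theorems A(3) and E contain the results of [9] on metrizable and Baire linear subspaces of $L(X)$, and give them for the completion as well. They do not cover the results of [9] on subgroups or on free topological vector spaces.

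Section 7 gives subspace versions of three further theorems of [6], with no hypothesis on $X$.

## 2. Preliminaries

We regard $\mu\in L(X)$ as a finitely supported measure $\sum_x\mu(x)\delta_x$. Put $\|\mu\|=\sum_x|\mu(x)|$ and $\langle\mu,g\rangle=\sum_x\mu(x)g(x)$ for any function $g$ on $X$.

For a subspace $E$ and $A\subseteq X$, let
$$E_A=\{\mu\in E:\operatorname{supp}\mu\subseteq A\}.$$
We write $g\in E'$ if $\langle\cdot,g\rangle$ is continuous on $E$. By Hahn–Banach, this means that it agrees on $E$ with $\langle\cdot,f\rangle$ for some $f\in C(X)$. Put
$$U=\{f\in C(X):|f|\le1\}.$$

We use the following known facts. A set is *functionally bounded* if every continuous real function on the ambient space is bounded on it.

- **(F1)** The seminorms $p_S$ define the free topology (Raĭkov; see [6, Theorem 2.1]).
- **(F2)** A subset of $L(X)$ is bounded iff it is norm bounded and the union of its supports is functionally bounded [6, Proposition 2.7]. All compatible topologies have the same bounded sets. Hence $U$ is strongly bounded in $E'$ for every subspace $E$.
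- **(F3)** A functionally bounded subset of a Banach space with its weak topology is relatively weakly compact (Valdivia [11]). By Krein's theorem, so is its absolutely convex hull.
- **(F4)** A $\varphi$-space is complete and barrelled, its bounded sets are finite-dimensional, and its subspaces are $\varphi$-spaces.

A space is $\kappa$-barrelled iff every finite-valued supremum of at most $\kappa$ continuous seminorms is continuous. It is $\ell_\infty(\kappa)$-barrelled iff this holds for seminorms of the form $|\psi|$, $\psi\in E'$. In particular, on an $\ell_\infty$-barrelled space, pointwise limits of sequences in $E'$ belong to $E'$.

A family $(\psi_i)_{i\in I}$ of linear functionals is *point-finite* if, at each vector, only finitely many of them are nonzero.

**Lemma 1.**

*(a) A seminorm vanishing on the common kernel of a point-finite family $(\psi_i)_{i\in I}$ is dominated by $\sum_iw_i|\psi_i|$ for some weights $w_i\ge0$.*

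*(b) $(P_\kappa)$ implies $\kappa$-barrelledness, and $(wP_\kappa)$ implies $\ell_\infty(\kappa)$-barrelledness. Both $(P_\kappa)$ and $(wP_\kappa)$ pass to linear subspaces.*

*Proof.* (a) The seminorm factors through the image of $(\psi_i)$ in the direct sum $\mathbb R^{(I)}$. Extend it to $\mathbb R^{(I)}$ by composing with an algebraic projection, and let $w_i$ be its value at the $i$th unit vector.

(b) A supremum of seminorms vanishes on their common kernel, which proves the first sentence.

Let $F\subseteq E$, and let a seminorm $q$ on $F$ vanish on the common kernel of at most $\kappa$ continuous seminorms (functionals). Dominate these by continuous seminorms on $E$ (extend them to members of $E'$), and let $N\subseteq E$ be the new common kernel. Since $F/(F\cap N)\subseteq E/N$, the seminorm $q$ extends to a seminorm on $E$ vanishing on $N$. This extension is continuous. ∎

**Lemma 2.** *Every $c_0$-barrelled space is primitive. If $E\subseteq(L(X),\tau)$ is primitive, then*
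$$\mathcal A(E)=\{A\subseteq X:1_A\in E'\}$$
*contains all zero sets. If, in addition, $\mathcal A(E)$ is closed under disjoint unions of at most $\kappa$ sets, then it contains every intersection of at most $\kappa$ zero sets.*

*Proof.* Let $(\psi_n)$ be a pointwise eventually constant sequence in the dual of a $c_0$-barrelled space. The sequence $2^n(\psi_{n+1}-\psi_n)$ is weak\* null, hence equicontinuous. So $\psi_1+\sum_n(\psi_{n+1}-\psi_n)$ is continuous.

Let $Z=h^{-1}(0)$ with $h\in C(X)$. The functions $\max(0,1-n|h|)$ eventually equal $1_Z$ on each finite set. Thus $Z\in\mathcal A(E)$.

The last assertion holds for finite intersections, which are zero sets. Let $\lambda\le\kappa$ be an infinite cardinal, and assume it for fewer than $\lambda$ zero sets. Given zero sets $(Z_\alpha)_{\alpha<\lambda}$, put $C_\alpha=\bigcap_{\beta<\alpha}Z_\beta$, with $C_0=X$. For $\alpha<\lambda$, both $C_\alpha$ and its subset $C_{\alpha+1}$ belong to $\mathcal A(E)$, and hence so does $C_\alpha\setminus C_{\alpha+1}$. These differences partition $X\setminus C_\lambda$. Therefore $C_\lambda\in\mathcal A(E)$. ∎

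**Lemma 3.** *Let $(h_i)$ be a family in $C(X)$ whose cozero sets form a locally finite family. If it separates the points of a subspace $F\subseteq M_c(X)$, then $F$ is a $\varphi$-space.*

*Proof.* A compact set meets only finitely many of the cozero sets, so the functionals $\langle\cdot,h_i\rangle$ form a point-finite family. For any weights $w_i\ge0$, the set $S=\{\sum_ia_ih_i:|a_i|\le w_i\}$ is equicontinuous and pointwise bounded, and $p_S=\sum_iw_i|\langle\cdot,h_i\rangle|$. Apply Lemma 1(a). ∎

## 3. Proof of Theorem A and Corollary B

**Proposition 4.** *Let $\tau$ be compatible and let $E\subseteq(L(X),\tau)$ be $\ell_\infty$-quasibarrelled. Then every bounded subset of $E$ is finite-dimensional.*

*Proof.* Suppose not. By (F2), $E_A$ is infinite-dimensional for some functionally bounded $A$. Vanishing on a finite subset of $X$ imposes finitely many linear conditions. We can therefore choose $\mu_n\in E_A$ with $\|\mu_n\|=1$ and pairwise disjoint supports.

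Choose a countable set $H\subseteq U$ realizing every sign pattern on every finite subset of $\bigcup_n\operatorname{supp}\mu_n$. It is strongly bounded, hence equicontinuous on $E$. So some $\tau$-continuous seminorm $p$ on $L(X)$ satisfies
$$p\Big(\sum_na_n\mu_n\Big)\ge\sup_{h\in H}\Big|\Big\langle\sum_na_n\mu_n,h\Big\rangle\Big|=\sum_n|a_n|\tag{1}$$
for all finite linear combinations.

Let $B$ be the completion of the normed space $(L(X)/\ker p,\,p)$, and let $J:L(X)\to B$ be the canonical map. Since $\tau$ is compatible, $x\mapsto J\delta_x$ is weakly continuous on $X$. Thus $\{J\delta_x:x\in A\}$ is functionally bounded in the weak topology of $B$. By (F3), its absolutely convex hull is relatively weakly compact.

This hull contains $(J\mu_n)$, which is therefore bounded and, by (1), equivalent to the unit vector basis of $\ell_1$. That basis is not relatively weakly compact, a contradiction. ∎

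Each quasibarrelledness condition in Theorem A implies $\ell_\infty$-quasibarrelledness. By Proposition 4, the strong and weak\* topologies of $E'$ then coincide. This proves the first equivalence in each of A(1) and A(2). By Lemma 1(b), it remains to derive $(wP_\kappa)$ and $(P_\kappa)$, and to prove A(3).

For a map $\pi$ from $X$ to a set $M$ and a function $w:M\to[0,\infty)$, put
$$(\pi_*\mu)(t)=\sum_{\pi(x)=t}\mu(x),\qquad q_w(\mu)=\sum_{t\in M}w(t)\,|(\pi_*\mu)(t)|.$$
Lemma 1(a) gives the following.

> $(\ast)$ If every $q_w$ is continuous on $E$, then so is every seminorm on $E$ vanishing on $E\cap\ker\pi_*$.

**Proof of A(1).** Let $E$ be $\ell_\infty(\kappa)$-barrelled, and let $N\subseteq E$ be the common kernel of functionals $f_i\in C(X)$, $i<\kappa$. Put $\pi=(f_i):X\to M=\mathbb R^\kappa$. Then $E\cap\ker\pi_*\subseteq N$.

Let $H$ consist of the functions $\max(-1,\min(1,r))$ on $M$, where $r$ is a polynomial in the coordinates with rational coefficients. Then $|H|\le\kappa$. Moreover, $H$ realizes every sign pattern on every finite subset of $M$: interpolate the values $\pm2$ and approximate the coefficients by rationals. Hence
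$$q_1=\sup_{h\in H}|\langle\cdot,h\circ\pi\rangle|,$$
and $q_1$ is continuous on $E$.

Now let $w$ be arbitrary, and put $w_m=\min(w,m)$ for $m\in\mathbb N$. For $h\in H$, the functional $\langle\cdot,(w_mh)\circ\pi\rangle$ is bounded in modulus by $mq_1$, so it belongs to $E'$. There are at most $\kappa$ such functionals, and the supremum of their moduli is $q_w$. Thus $q_w$ is continuous on $E$, and $(\ast)$ gives $(wP_\kappa)$. ∎

**Proof of A(2).** Let $\tau$ be the free topology and let $E$ be $\kappa$-barrelled. Let $N$ be the common kernel of continuous seminorms $p_i$ on $E$, $i<\kappa$. By (F1), $p_i\le p_{S_i}$ on $E$ for suitable sets $S_i$. Define continuous pseudometrics on $X$ by
$$d_i(x,y)=\sup_{f\in S_i}|f(x)-f(y)|.$$
Let $\pi:X\to M$ identify $x$ and $y$ exactly when all $d_i(x,y)$ vanish. Every $f\in S_i$ factors through $\pi$, so $E\cap\ker\pi_*\subseteq N$.

For a finite nonempty $I\subseteq\kappa$ and $n\in\mathbb N$, let $H_{I,n}$ be the set of $h\in U$ that are $n$-Lipschitz for $d_I=\max_{i\in I}d_i$. These sets are equicontinuous, and their members factor through $\pi$. Any finitely many fibres of $\pi$ are at positive mutual distances for some $d_I$. By Lipschitz extension, every sign pattern on them is realized in some $H_{I,n}$. Hence
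$$q_1=\sup_{I,n}p_{H_{I,n}}.$$
This is a supremum of at most $\kappa$ continuous seminorms, so it is continuous on $E$. Since $q_{w_m}\le mq_1$, every $q_w=\sup_mq_{w_m}$ is also continuous on $E$. Apply $(\ast)$. ∎

**Proof of A(3).** A $\varphi$-space is quasibarrelled, and a quasibarrelled space is Mackey and $\aleph_0$-quasibarrelled. Suppose that $E$ has the last two properties. By A(2), it is $\aleph_0$-barrelled. As in [5], we exploit bounded $\sigma$-compact subsets of the dual.

*Claim. If $(\psi_i)_{i\in I}$ is a point-finite family in $E'$, then $\sum_i|\psi_i|$ is continuous.*

The set $Q_n=\{a\in[-1,1]^I:\sum_i|a_i|\le n\}$ is absolutely convex and compact in the product topology. Each $a\in Q_n$ has countable support. Hence $\sum_ia_i\psi_i$ is the pointwise limit of a sequence in $E'$, and so belongs to $E'$.

By point-finiteness, the map $a\mapsto\sum_ia_i\psi_i$ is continuous from $Q_n$ to the weak\* topology. Its image $K_n$ is absolutely convex and weak\* compact, hence equicontinuous because $E$ is Mackey. Finally,
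$$\sum_i|\psi_i|=\sup_n\sup_{\psi\in K_n}|\psi|,$$
so $\aleph_0$-barrelledness proves the claim.

Indicators of disjoint sets form a point-finite family. By the claim, $\mathcal A(E)$ is therefore closed under arbitrary disjoint unions. Every singleton is an intersection of zero sets, so Lemma 2 gives $1_{\{x\}}\in E'$ for all $x\in X$.

Apply the claim to the family $(w(x)1_{\{x\}})_{x\in X}$. It shows that $\mu\mapsto\sum_xw(x)|\mu(x)|$ is continuous on $E$ for every $w\ge0$. By $(\ast)$ with $\pi$ the identity, $E$ is a $\varphi$-space. ∎

**Proof of Corollary B.** (c)⇒(b). Let $N$ be the common kernel of at most $\kappa$ continuous seminorms on $L(X)$. Each fibre of $x\mapsto\delta_x+N$ is an intersection of at most $\kappa$ open sets, so this map is locally constant. By the universal property of $L(X)$, the quotient map is continuous when $L(X)/N$ has its finest locally convex topology. Thus $L(X)$ has $(P_\kappa)$, and Lemma 1(b) gives (b).

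Clearly (b) implies all five properties in (a).

(a)⇒(c). By Theorem A, each of the five properties implies $c_0(\kappa)$-barrelledness, and hence primitivity. The family $\mathcal A(L(X))$ consists of the clopen sets. The indicators of at most $\kappa$ disjoint clopen sets are equicontinuous on $L(X)$, hence on $X$, so the union of these sets is clopen. By Lemma 2, intersections of at most $\kappa$ zero sets are open. Every neighbourhood of a point contains a zero set containing that point, and (c) follows. ∎

In particular, $L(X)$ is $\aleph_0$-barrelled for every $P$-space $X$. Saxon's theorem, as quoted in the introduction of [6], must therefore be read in the Mackey topology.

## 4. Proof of Theorem C

**Part (1).** A subspace of countable dimension is supported on a countable set, and the case of a finite set is trivial. So it suffices to show that $F=E_T$ is a $\varphi$-space when $T=\{x_1,x_2,\dots\}$ is countably infinite.

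Borrowing a notion from matroid theory, call $c\in F$ a *circuit* if $\|c\|=1$ and its support is minimal among supports of nonzero elements of $F$. We need two observations.

- Two circuits with the same support are proportional, since otherwise some nonzero combination has smaller support. Thus each finite set supports only finitely many circuits.
- Every $F_A$ is spanned by the circuits it contains. Indeed, subtracting a suitable multiple of a circuit supported in $\operatorname{supp}\mu$ strictly decreases the support of a nonzero $\mu$.

Choose real numbers $t_1,t_2,\dots$ recursively so that
$$\Big|\sum_{k\le n}c(x_k)t_k\Big|\ge n\tag{2}$$
for every circuit $c$ whose last support point is $x_n$. There are finitely many such circuits and each has $c(x_n)\ne0$, so any sufficiently large $t_n$ works.

Take a continuous map $\rho:X\to\mathbb R^{\mathbb N}$ that is injective on $T$. The sets $Z_n=\rho^{-1}(\rho(x_n))$ are disjoint zero sets, and $1_{Z_n}\in E'$ by Lemma 2. Primitivity gives $g=\sum_nt_n1_{Z_n}\in E'$. Choose $f\in C(X)$ with $\langle\mu,f\rangle=\langle\mu,g\rangle$ for all $\mu\in E$.

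Put $A_0=\varnothing$ and $A_m=\{x:|f(x)|\le m\}$ for $m\ge1$. If a circuit $c\in F_{A_m}$ has last support point $x_n$, then (2) gives
$$n\le|\langle c,g\rangle|=|\langle c,f\rangle|\le m.$$
Since these circuits span $F_{A_m}$,
$$\operatorname{supp}\mu\subseteq\{x_1,\dots,x_m\}\quad\text{for all }\mu\in F_{A_m}.\tag{3}$$

For each pair $k\le m$ with $x_k\notin A_{m-1}$, choose $h_{m,k}\in C(X)$ that equals $1$ at $x_k$ and vanishes on the closed set
$$A_{m-1}\cup\{x_j:j\le m,\ j\ne k\}.$$
All but finitely many of these functions vanish on any given open set $\{|f|<r\}$. So their cozero sets form a locally finite family.

Let $0\ne\mu\in F$, and take the least $m$ with $\operatorname{supp}\mu\subseteq A_m$. Some $x_k\in\operatorname{supp}\mu$ lies outside $A_{m-1}$. By (3), $k\le m$ and $\langle\mu,h_{m,k}\rangle=\mu(x_k)\ne0$. By Lemma 3, $F$ is a $\varphi$-space.

**Part (2).** By Theorem A and Lemma 2, all the listed properties imply primitivity, and a $\varphi$-space has them all. By part (1), it suffices to prove that a primitive $E$ has at most countable dimension.

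If $E$ is separable, it has a dense subspace of at most countable dimension. That subspace is complete by part (1), so it equals $E$.

Now let $X$ be a Lindelöf $\Sigma$-space. Then $X=\bigcup_{t\in M}\Phi(t)$ for an upper semicontinuous compact-valued map $\Phi$ on a separable metrizable space $M$. Suppose that $E$ has uncountable dimension. It then contains an uncountable linearly independent set $W$ whose members have supports of the same size $n$. For $\mu\in W$, choose $t(\mu)\in M^n$ with
$$\operatorname{supp}\mu\subseteq\bigcup_{j\le n}\Phi(t_j(\mu)).$$
Since $M^n$ is separable and metrizable, there are distinct $\mu_k\in W$ for which $t(\mu_k)$ converges in $M^n$. The map $\Phi$ sends compact sets to compact sets, so all the $\mu_k$ are supported in one compact set. By (F2), the sequence $(\mu_k/\|\mu_k\|)$ is bounded. It is also linearly independent and spans a $\varphi$-space, contradicting (F4). ∎

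## 5. Proof of Theorem D

Let $V$ have a Hamel basis $Y$ of size $\lambda^+$. Let $\mathcal P$ be the family of seminorms $p$ on $V$ for which $(V,p)$ has density at most $\lambda$. This family is closed under finite sums and under passing to smaller seminorms. It contains $|\psi|$ for every linear functional $\psi$. Hence it is exactly the family of continuous seminorms of a Hausdorff locally convex space $V_\lambda$.

**The embedding.** Let $B_p$ be the Banach space associated with $p\in\mathcal P$, and regard $V_\lambda$ as a subspace of $X_0=\prod_{p\in\mathcal P}B_p$. The coordinate functionals of the basis show that $Y$ is discrete, hence open in its closure $\overline Y$ in $X_0$. Therefore
$$X=X_0\setminus(\overline Y\setminus Y)$$
is open in $X_0$ and contains $Y$ as a closed subset.

In a product of spaces of density at most $\lambda$, every disjoint family of nonempty open sets has size at most $\lambda$ [3, Theorem 2.3.17]. The same is then true of $X$. It follows that every continuous pseudometric on $X$ has density at most $\lambda$. Taking rational linear combinations, we see that every continuous seminorm on $L(X)$ has density at most $\lambda$.

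Consequently the linear map $j:V_\lambda\to L(X)$ given by $j(y)=\delta_y$ for $y\in Y$ is continuous. The inclusion $X\to X_0$ extends to a continuous linear map $L(X)\to X_0$, whose composition with $j$ is the inclusion of $V_\lambda$ in $X_0$. Hence $j$ is a topological embedding. Its image is closed, being the annihilator of the continuous functions that vanish on the closed set $Y$.

**Positive assertions.** A weak\* null sequence $(\psi_n)$ defines a linear map $V\to c_0$. Thus $\sup_n|\psi_n|$ has countable density and is continuous. So $V_\lambda$ is $c_0$-barrelled.

A weak\* bounded sequence defines a linear map into $\ell_\infty$, which has cardinality $\mathfrak c$. So $V_\lambda$ is $\ell_\infty$-barrelled if $\lambda\ge\mathfrak c$.

For $p_n\in\mathcal P$, the quotient $V/\bigcap_n\ker p_n$ injects into $\prod_nB_{p_n}$, which has cardinality at most $\lambda^{\aleph_0}$. If $\lambda^{\aleph_0}=\lambda$, then $V_\lambda$ has $(P_{\aleph_0})$ and is $\aleph_0$-barrelled.

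**Negative assertions.** The norm $q(\sum_ya_yy)=\sum_y|a_y|$ has density $\lambda^+$, so it is discontinuous. By Theorem A(3), $V_\lambda$ is not quasibarrelled.

Suppose that there is an injection $y\mapsto s_y$ of $Y$ into $D^{\mathbb N}$, where $|D|\le\lambda$. The seminorms
$$p_n\Big(\sum_ya_yy\Big)=\sum_{s\in D^n}\Big|\sum_{y:\ s_y|n=s}a_y\Big|$$
belong to $\mathcal P$, and $\sup_np_n=q$.

If $\lambda^{\aleph_0}>\lambda$, take $D=\lambda$. Then $V_\lambda$ is not $\aleph_0$-barrelled.

If $\lambda<\mathfrak c$, take $D=\{0,1\}$. Each $p_n$ is then the maximum of the moduli of finitely many continuous functionals, so $V_\lambda$ is not $\ell_\infty$-barrelled. ∎

## 6. Proof of Theorem E

The variation norm is $\|\mu\|=\sup_{f\in U}|\langle\mu,f\rangle|$. Bounded subsets of $M_c(X)$ are norm bounded, by the Banach–Steinhaus theorem for the Banach space of bounded continuous functions. So $U$ is strongly bounded in $E'$, and the norm is continuous on every quasibarrelled subspace.

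Now suppose that $\|\mu\|\le p_S(\mu)$ on $E$ for some $S$. Consider the continuous pseudometric $d(x,y)=\sup_{f\in S}|f(x)-f(y)|$. Since metric spaces are paracompact, there is a locally finite partition of unity $(h_i)$ on $X$ whose cozero sets are nonempty and have $d$-diameter at most $1/2$. Choose $z_i$ with $h_i(z_i)>0$. Then
$$\Big|f-\sum_if(z_i)h_i\Big|\le\tfrac12\qquad(f\in S).$$

Let $\mu\in E$ annihilate every $h_i$. The sum above is finite on the compact support of $\mu$, so
$$\|\mu\|\le p_S(\mu)\le\tfrac12\|\mu\|,$$
and $\mu=0$. By Lemma 3, $E$ is a $\varphi$-space. Finally, $\varphi$-spaces are quasibarrelled. ∎

## 7. Three by-products

A space $E$ has the *Grothendieck property* if weak\* convergent sequences in $E'$ converge weakly in the strong dual $E'_\beta$. It has the *sequential Dunford–Pettis property* if $\psi_n(\mu_n)\to0$ whenever $(\mu_n)$ is weakly null in $E$ and $(\psi_n)$ is weakly null in $E'_\beta$.

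The following extends [6, Theorems 1.4, 1.5 and 1.7] to subspaces. It also removes their $\mu$-space and sequentiality hypotheses.

**Proposition 5.** *Let $E$ be a linear subspace of $L(X)$.*

1. *$E$ is $\ell_\infty$-quasibarrelled and has a fundamental sequence of bounded sets iff it is a $\varphi$-space of at most countable dimension.*
2. *$E$ has the Grothendieck property iff its bounded sets are finite-dimensional.*
3. *$E$ has the sequential Dunford–Pettis property iff $\|\mu_n\|\to0$ for every weakly null sequence $(\mu_n)$ in $E$.*

*Proof.* (1) Necessity follows from Proposition 4 and Theorems A and C(1). Sufficiency follows from (F4).

(2) If bounded sets are finite-dimensional, the strong and weak\* topologies on $E'$ coincide, and the property holds.

Otherwise some $E_A$, with $A$ functionally bounded, is infinite-dimensional. The union of its supports is infinite, so it contains points $y_n$ with disjoint open neighbourhoods $O_n$. Choose $\mu_n\in E_A$ of norm one with $y_n\in\operatorname{supp}\mu_n$. Choose $g_n\in C(X)$ vanishing off $O_n$ with $\langle\mu_n,g_n\rangle=n$. Then $(g_n)$ is weak\* null but not strongly bounded, so it does not converge weakly in $E'_\beta$.

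(3) Let $(\mu_n)$ be weakly null. By (F2), its normalized nonzero terms form a bounded set. Every weakly null sequence $(\psi_n)$ in $E'_\beta$ therefore satisfies $|\psi_n(\mu_n)|\le C\|\mu_n\|$ for some $C$. This proves sufficiency.

Suppose that $\|\mu_n\|\not\to0$. The sequence is bounded and weak\* null in $C(\beta X)^*$. It is not relatively weakly compact there: otherwise it would be weakly null in the subspace $\ell_1(X)$, contradicting Schur's theorem.

By Grothendieck's criterion [2, Chapter VII], a bounded set of Radon measures on a compact space is relatively weakly compact iff its values on every disjoint sequence of open sets tend to zero uniformly. So there are $\varepsilon>0$, disjoint open sets $O_k\subseteq X$, and indices $n_k$ with $|\langle\mu_{n_k},1_{O_k}\rangle|\ge\varepsilon$. Since supports are finite, $n_k\to\infty$.

Choose $g_k\in U$ vanishing off $O_k$ and equal to $1$ on $O_k\cap\operatorname{supp}\mu_{n_k}$. All finite sums $\sum\pm g_k$ lie in the strongly bounded set $U$. Hence $\sum_k|\xi(g_k)|<\infty$ for each $\xi\in(E'_\beta)'$, and $(g_k)$ is weakly null in $E'_\beta$. But $|\langle\mu_{n_k},g_k\rangle|\ge\varepsilon$, so the property fails. ∎

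For $E=L(X)$, the condition in (3) says exactly that $C_p(X)$ fails the Josefson–Nissenzweig property of [1].
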